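# Optimal Longitudinal Qubit Readout under Coupling and Photon-Number Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Longitudinal readout in a time $T$ is limited by the largest available coupling $G$ and the largest tolerable intracavity photon number $N$. We determine the signal-to-noise ratio (SNR) that these limits allow. For vacuum input we solve the pulse-design problem exactly. On a benchmark where reinforcement learning gained about 50% over a shortcut-to-adiabaticity (STA) pulse, the optimum gains 53% at the STA peak coupling and 75% at twice that coupling, with a ceiling of 97%. We then prove an upper bound valid for every pulse, input state and linear filter. A new "saturate-and-spin" protocol attains it, apart from the time spent filling and emptying the resonator. The pointer states circle at the photon limit while a squeezed pulse with the shape of the coupling reflects off resonance. For ideal detection and unlimited squeezing, the supremum of the SNR over protocols that reset the resonator is exactly $4\sqrt{2N}\,GT$. This exceeds the ceiling of broadband-squeezed readout by the factor $2G\sqrt{T/[\kappa(N+1)]}$, where $\kappa$ is the linewidth.

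## I. INTRODUCTION

Quantum error correction requires measurements that are both quick and nondestructive. In dispersive readout these demands conflict, because the photons that carry the signal also induce qubit transitions [1]. Longitudinal coupling eases the conflict by acting as a qubit-dependent force on the resonator [2], and it has been realized in superconducting circuits [3,4]. The coupling strength is still finite, however, and the resonator is linear only up to some photon number.

Pulse shaping is one way to use these resources well. Cárdenas-López and Chen designed couplings by STA methods [5], and Pontryagin's principle has been applied to the related task of steering a lossy resonator [6]. Yu *et al.* [7] imposed both hardware limits and trained a spline pulse by proximal policy optimization (PPO), raising the SNR from 3.8 to 5.7. Their "saturate-and-hold" solution resembles the two-step pulses found in experiments [8] and by numerical optimal control [9]. A numerical search does not show how much room is left.

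Squeezing is a second way. Broadband squeezed vacuum with parameter $r$ multiplies the ideal longitudinal SNR by $e^r$ [2], and an enhancement has been observed [4]. It also adds $\sinh^2r$ photons to the resonator. Counting them gives the Heisenberg-like law $\mathrm{SNR}\sim N\sqrt{\kappa T}$ [2,10]. Squeezing inside the resonator has been proposed as well [11]. General limits on force sensing are known, both without loss [12] and with it [13], but they concern a prescribed weak signal. In readout the signal waveform is a control, and its photons compete with those of the squeezed field.

In this work, we optimize the pulse, the input state and the filter together. Theorem 1 solves the vacuum-input problem of Ref. [7]. Theorem 2 bounds the SNR for all input states. Theorem 3 gives a protocol that approaches this bound and outperforms broadband squeezing.

The pulse shape in Theorem 1 is familiar, and we add only the proof of optimality and its consequences. Theorems 2 and 3 are the main contribution. The proof of Theorem 2 starts from the uncertainty argument behind the energetic quantum limit [12]. The closest precedent for Theorem 3 is the gate of Royer *et al.* [14], which combines detuned longitudinal modulation with squeezing for the opposite purpose of hiding the qubit state.

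## II. Effective model and control parameterization

### A. Longitudinal Readout with an Arbitrary Input Field

In the frame of the resonator, the interaction is [2]

$$H(t)=i\sigma_z\,[\,g(t)a^\dagger-g^*(t)a\,].\tag{1}$$

The complex envelope $g$ vanishes outside $[0,T]$ and is set by the amplitude and phase of the modulation tone. A real $g$ is the control $g_c$ of Refs. [5,7], up to a fixed phase of $a$.

Let $\sigma=\pm1$ label the qubit state and let $\gamma=\kappa/2$. Input–output theory [15] gives

$$\dot a=\sigma g-\gamma a-\sqrt\kappa\,a_{\rm in},\qquad a_{\rm out}=a_{\rm in}+\sqrt\kappa\,a .\tag{2}$$

Hence $a=a_0+\sigma\alpha$, where $a_0$ is the solution for $g=0$ and

$$\dot\alpha=g-\gamma\alpha,\qquad \alpha(0)=0 .\tag{3}$$

The resonator and the input line may start in any qubit-independent state with finite second moments. It may be mixed, displaced or non-Gaussian. It may also be entangled with an idler that takes no part in the dynamics.

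### B. Signal, Noise and Hardware Constraints

Write $\|f\|^2=\int_0^T|f|^2dt$. A complex filter $w$ on $[0,T]$ with $\|w\|=1$ specifies the integration weight and the local-oscillator phase. It selects the quadrature

$$X=A+A^\dagger,\qquad A=\int_0^Tw^*a_{\rm out}\,dt .$$

Any observable of the idler may be added to $X$. A detector of efficiency $\eta$ records $\sqrt\eta\,X$ plus independent noise of variance $1-\eta$.

The variance $V$ of $X$ is the same for both qubit states and equals 1 for vacuum input. As in Refs. [2,7], the SNR is the difference of the two recorded means divided by the square root of the summed variances:

$$\mathrm{SNR}^2=\frac{8s^2}{V+\ell},\qquad s=\sqrt\kappa\,\mathrm{Re}\!\int_0^Tw^*\alpha\,dt,\qquad \ell=\frac{1-\eta}{\eta}.\tag{4}$$

A protocol is *admissible* if, at all times and for both qubit states,

$$|g(t)|\le G,\qquad \langle a^\dagger(t)a(t)\rangle_\sigma\le N .\tag{5}$$

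We assume $G>\gamma\sqrt N$ throughout, so that the coupling is strong enough to reach the photon limit.

Let $b=a_0-\langle a_0\rangle$, and let $n_f=\langle b^\dagger b\rangle$ be the number of fluctuation photons. Averaging Eq. (5) over $\sigma$ gives

$$|\alpha(t)|^2+n_f(t)\le N .\tag{6}$$

### C. Saturate-and-Hold and Saturate-and-Spin Pulses

For a radius $0<R\le\sqrt N$, define $q=\gamma R/G$ and

$$t_\uparrow=-\frac{\ln(1-q)}{\gamma},\qquad t_\downarrow=\frac{\ln(1+q)}{\gamma},\qquad \Delta=\sqrt{\frac{G^2}{R^2}-\gamma^2}.\tag{7}$$

At full coupling the pointer moves from $0$ to $R$ in time $t_\uparrow$, and back in time $t_\downarrow$. The total ramp time is $\tau(R)=t_\uparrow+t_\downarrow$, which is approximately $2R/G$ for $q\ll1$.

The *hold pulse* $g_\star$ takes $R=\sqrt N$. It equals $G$ until $t_\uparrow$ and $\gamma\sqrt N$ for the rest of the window. On $[0,T]$ it produces

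$$\alpha_\star(t)=\min\Big\{\tfrac G\gamma\big(1-e^{-\gamma t}\big),\ \sqrt N\Big\}.\tag{8}$$

Holding leaves most of the coupling unused. The *spin pulse* spends it on rotation:

$$g(t)=\begin{cases}G,&0\le t<t_\uparrow,\\[2pt] (\gamma+i\Delta)\,R\,e^{i\Delta(t-t_\uparrow)},&t_\uparrow\le t<T-t_\downarrow,\\[2pt] -G\,e^{i\Delta(T-\tau)},&T-t_\downarrow\le t\le T .\end{cases}\tag{9}$$

Here $|g|=G$ throughout. The pointer moves out radially, follows the circle $\alpha=Re^{i\Delta(t-t_\uparrow)}$, and returns radially to $\alpha(T)=0$.

The pointer emits $\kappa R^2$ photons per unit time whatever its rotation frequency. A squeezed field at that frequency, however, is detuned by $\Delta$ and hardly enters the resonator. Rotation therefore preserves the signal while lowering the photon cost of squeezing.

## III. Analytical Results and Benchmarks

The proofs are in the appendices. All our numerical values are evaluations of the stated formulas, and no simulations are used.

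### A. Exact Optimum for Vacuum Input

**Theorem 1.** *Every admissible protocol satisfies $|\alpha(t)|\le\alpha_\star(t)$ at all times. For vacuum input, $g_\star$ therefore maximizes the SNR for every filter $w\ge0$. For the constant filter it is the only maximizer, up to sign. The maximum over all pulses and filters is $\mathrm{SNR}^2=8\eta\kappa\|\alpha_\star\|^2$.*

Because the inequality is pointwise, $g_\star$ maximizes both the final and the time-averaged SNR in the reward of Ref. [7]. The inequality also survives a common gain error, delay or change of integration window. Under these errors $g_\star$ has the best worst-case SNR of all nominally admissible pulses.

Reference [7] also requires a $C^2$ waveform whose value and first two derivatives vanish at both ends. It applies the amplitude limit to $g_z=g+\ddot g/\omega_r^2$, where $\omega_r$ is the resonator frequency. Appendix A rounds $g_\star$ into a cubic spline that meets these conditions exactly.

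We use the benchmark of Ref. [7]: $\kappa/2\pi=1$ MHz, $\omega_r/2\pi=6.6$ GHz, $T=30$ ns, $N=50$ and a constant filter. The STA seed, scaled to a peak of 50 photons, has peak coupling $G_0/2\pi=85.4$ MHz. We compare ratios to the seed, which do not depend on the noise normalization.

**Table I.** SNR relative to the STA seed. Parentheses give the scale of Ref. [7], on which the seed has 3.8 and PPO has 5.7, a ratio of 1.5.

| Coupling limit | Exact optimum | Spline with 1 ns edges |
|---|---|---|
| $G_0$ | 1.53 (5.8) | 1.50 (5.7) |
| $2G_0$ | 1.75 (6.7) | 1.72 (6.5) |
| $4G_0$ | 1.86 (7.1) | 1.83 (7.0) |
| $\infty$ | 1.97 (7.5) | 1.94 (7.4) |

The reported PPO gain thus needs no more coupling than the seed already uses. The text of Ref. [7] does not state the peak coupling of the PPO pulse, so we do not assign that pulse to a row. By Theorem 1, $g_\star$ strictly outperforms it at its own peak coupling and photon number.

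### B. Upper Bound for Every Input State

Pulse shaping alone cannot pass the last row of Table I, so we now free the input state. Define

$$\epsilon=\frac{\kappa}{G^2T},\qquad F(r)^2=\frac{8\kappa TN}{(1+\epsilon\sinh^2r)(e^{-2r}+\ell)},\tag{10}$$

$$S(n)=\frac{\sqrt{8n}}{\sqrt{\ell/(\kappa T)}+1/(2GT)} .\tag{11}$$

**Theorem 2.** *Consider any admissible pulse, input state and filter.*

*(a) Let $r=\max\{0,-\tfrac12\ln V\}$ be the squeezing of the measured quadrature. If $\epsilon\le2$, then*

$$\mathrm{SNR}^2\le F(r)^2\Big[1+\frac{|\alpha(T)|^2}{2NG^2T^2}\Big].\tag{12}$$

*(b) For any $\epsilon$, $\mathrm{SNR}\le S(N+\tfrac12)$. This remains true if the resonator also has a time-dependent, qubit-independent quadratic Hamiltonian, such as a two-photon drive.*

*(c) If the pulse has a fixed phase, $g\ge0$, then*

$$\mathrm{SNR}\le4\sqrt{N(2N+1)}\,(1+\gamma T).\tag{13}$$

The bracket in Eq. (12) equals 1 if the pointer returns to the origin. At the benchmark with $G=G_0$ it is below 1.002 in any case, and $\epsilon=7.3\times10^{-4}$.

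The bound (13) does not contain $G$. No input state lets a fixed-phase pulse, such as the STA seed or the hold pulse, profit indefinitely from a stronger coupling.

### C. Attaining the Bound

**Theorem 3.** *Fix $r\ge0$.*

*(a) Readout with reset. Take $R^2=N/(1+\epsilon\sinh^2r)$, suppose $\tau(R)<T$, and apply the pulse (9). Set*

$$\varphi=\arg\!\int_0^T\!\alpha^*g\,dt,\qquad u=-\frac{e^{i\varphi}g}{\|g\|},\qquad w=\frac{e^{i\varphi}(\kappa\alpha-g)}{\|g\|}.\tag{14}$$

*Prepare the input mode $\int u^*a_{\rm in}dt$ in squeezed vacuum with amplitude-quadrature variance $e^{-2r}$, and all other modes in vacuum. This protocol is admissible, the resonator is exactly in vacuum at $t=0$ and $t=T$, and*

$$\mathrm{SNR}\ge\Big[1-\frac{\tau(R)}{T}\Big]F(r).\tag{15}$$

*(b) Readout without reset. Take any $R$ with $t_\uparrow\le T$, continue the rotation in Eq. (9) until $T$, and use $w=\alpha/\|\alpha\|$. Squeeze only the input mode that scatters into $w$. Then*

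$$\mathrm{SNR}^2=\frac{8\kappa\|\alpha\|^2}{e^{-2r}+\ell},\qquad \langle a^\dagger a\rangle\le R^2+\mu\sinh^2r,\tag{16}$$

*where $\mu=\min\{1-e^{-\kappa T},\ 6\kappa R^4/(G^2\|\alpha\|^2)\}$.*

In version (a) the squeezed pulse has the same shape as the coupling. In version (b) it begins before $t=0$, as the squeezing does in Refs. [2,10].

Equations (12) and (15) contain the same function $F$. They fix the optimal SNR at each squeezing level and efficiency, up to the ramp fraction $\tau/T$. Optimizing over $r$ gives closed forms.

**Corollary.** *If $\ell\epsilon\le4$ and $\tau(\sqrt N)<T$, the supremum over all admissible protocols obeys*

$$\Big[1-\frac{\tau(\sqrt N)}{T}\Big]S(N)\le\mathrm{SNR}_{\rm opt}\le S(N+\tfrac12).\tag{17}$$

*If $\eta=1$ and $\epsilon\le2$, then, with no condition on the ramp time,*

$$\sup_{\alpha(T)=0}\mathrm{SNR}=4\sqrt{2N}\,GT .\tag{18}$$

The upper bound in Eq. (17) also covers a two-photon drive. When injected squeezing is unrestricted, such a drive is worth at most half a photon, apart from the ramps.

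### D. Comparison with Broadband Squeezing

Stationary broadband squeezed vacuum [2] has $n_f=\sinh^2r$ and $V\ge e^{-2r}$. By Eqs. (4) and (6), every pulse and filter then satisfies

$$\mathrm{SNR}^2_{\rm bb}\le\max_r\frac{8\kappa T\,(N-\sinh^2r)}{e^{-2r}+\ell}.\tag{19}$$

For $\eta=1$ the maximum is $8\kappa TN(N+1)$, at $e^{2r}=2N+1$. Equation (18) exceeds the corresponding SNR by the factor

$$2G\sqrt{\frac{T}{\kappa(N+1)}},$$

which grows without bound in both $G$ and $T$. In particular, the optimal SNR grows as $T$ instead of $\sqrt T$. The additional resource is squeezed light that stays outside the resonator.

The advantage persists at finite squeezing and efficiency. By the argument of Theorem 1, the best broadband protocol holds the pointer at $R^2=N-\sinh^2r$. Since $\mu<1$, version (b) permits a larger radius with the same noise. It is therefore strictly better for every $r>0$ and every $\eta$, whenever the broadband pointer reaches its limit before $T$.

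**Table II.** SNR in the normalization of Eq. (4), for $T=30$ ns and $G=G_0$. Set A is the benchmark above, with $\eta=1$ and the 20 dB of squeezing considered in Refs. [2,5]. Set B has $N=2$, $\kappa/2\pi=10$ MHz, $\eta=0.8$ and 10 dB.

| Protocol | Set A | Set B |
|---|---|---|
| Optimum for vacuum input | 7.28 | 4.76 |
| Broadband squeezing of any strength, Eq. (19) | < 62.1 | < 6.62 |
| Saturate-and-spin, Theorem 3(b) | 68.8 | 8.59 |
| Bound on all protocols at the stated squeezing | 72.8 | 9.00 |

The third row uses $R^2=43.5$ and $R^2=1.82$, for which Eq. (16) bounds the photon number by 49.93 and 1.991. The last row is $[8\kappa\|\alpha_\star\|^2/(e^{-2r}+\ell)]^{1/2}$, which follows from Theorem 1. In both sets the protocol is within 6% of the optimum.

In set B the Gaussian overlap error $\tfrac12\mathrm{erfc}(\mathrm{SNR}/2)$ falls from above $10^{-6}$ with broadband squeezing to below $10^{-9}$. Version (a) reaches at least 7.60 there, so it beats the broadband ceiling while also emptying the resonator within the window.

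## IV. Discussion and conclusions

For vacuum input, saturate-and-hold in the form of Eq. (8) is globally optimal, and the linear model needs no numerical search. Once the input can be squeezed, the coupling left over during the hold becomes useful. Rotating the pointer reduces the photon cost of squeezing from $\sinh^2r$ to $\epsilon R^2\sinh^2r$. Theorem 2 shows that, apart from boundary terms, no input state has a better trade-off.

The gain over broadband squeezing is large when squeezing photons would otherwise take a sizable part of the budget. At $N=50$ and 10 dB they do not, and the gain is at most about 2%. For $\eta<1$ the SNR saturates at $\sqrt{8\kappa TN/\ell}$, however large $G$ is. Equation (18) is a limit of the model, since approaching it requires growing squeezing and detuning, whereas Eq. (2) needs $\Delta\ll\omega_r$ and a flat port response. The protocols in Table II need only $\Delta/2\pi\approx13$ and $63$ MHz. They also need a source that squeezes a chosen temporal mode, which we have not designed.

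Our bounds concern open-loop control, linear detection and the mean photon number. They do not cover feedback, qubit decay, Kerr terms or a residual dispersive shift. At finite nonzero squeezing, the exact ramp correction between Eqs. (12) and (15) remains open. Numerical and learning methods can address these effects, with the present bounds as a reference.

## Appendix A: Derivation of the vacuum-input optimum

### 1. Proof of Theorem 1

Equation (3) gives

$$|\alpha(t)|\le\int_0^te^{-\gamma(t-t')}|g(t')|\,dt'\le\frac G\gamma\big(1-e^{-\gamma t}\big),$$

and Eq. (6) gives $|\alpha|\le\sqrt N$. Thus $|\alpha|\le\alpha_\star$ on $[0,T]$. After $T$ both sides decay at the same rate.

For vacuum input $V+\ell=1/\eta$, so

$$\mathrm{SNR}\le\sqrt{8\eta\kappa}\int_0^T|w|\,\alpha_\star\,dt\le\sqrt{8\eta\kappa}\,\|\alpha_\star\| .$$

The pulse $g_\star$ attains the first bound for every $w\ge0$, and the second for $w\propto\alpha_\star$. For constant $w>0$, equality in the first requires $\mathrm{Re}\,\alpha=\pm\alpha_\star$ with one sign throughout. Then $\alpha=\pm\alpha_\star$, and $g=\pm g_\star$ by Eq. (3). ∎

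On the rising ramp, $dt=d|\alpha|/(G-\gamma|\alpha|)$. For a pointer that rises to $R$ and keeps that modulus until $T$, this gives

$$\int_0^T|\alpha|^j dt=R^j\Big[T-\frac RG\int_0^1\frac{1-x^j}{1-qx}\,dx\Big].\tag{A1}$$

The last integral is $\frac12+\frac q6+\frac{q^2}{12}+\cdots$ for $j=1$, and $\frac23+\frac q4+\frac{2q^2}{15}+\cdots$ for $j=2$.

### 2. A smooth admissible pulse

Choose an edge time $\delta$ with $6/\omega_r\le\delta\le T-t_\uparrow$. Let $\tilde g$ be $g_\star$ switched off at $T-\delta$, and let $\tilde\alpha$ be its response. Let $k$ be the quadratic B-spline of unit integral on $[0,\delta]$, with knot spacing $d=\delta/3$.

The convolution $g_\delta=k*\tilde g$ is a cubic spline that is $C^2$ on the real line and supported in $[0,T]$. It therefore satisfies the endpoint conditions. Its response is $k*\tilde\alpha$, so both limits in Eq. (5) hold.

Next, $g_z=(k+\ddot k/\omega_r^2)*\tilde g$. On the two outer pieces of $k$ we have $\ddot k>0$. On the middle piece $\ddot k=-2/d^3$ and $k\ge1/(2d)$. Since $\omega_rd\ge2$, the kernel $k+\ddot k/\omega_r^2$ is nonnegative. It has unit integral, so $0\le g_z\le G$.

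For the constant filter the SNR is proportional to the filling factor $f=\int_0^T\alpha\,dt/(T\sqrt N)$. Switching off early lowers $\int\alpha\,dt$ by at most $\sqrt N\gamma\delta^2/2$. A delay $t'$ lowers it by at most $\sqrt N\,t'$, and the mean delay under $k$ is $\delta/2$. Hence

$$f_\delta\ge f_\star-\frac{\delta}{2T}(1+\gamma\delta).\tag{A2}$$

### 3. The STA benchmark

With $x=t/T$, the seed of Refs. [5,7] is proportional to $p(x)=140x^3(1-x)^3$. Its response is proportional to the solution of $y'=p-\beta y$, $y(0)=0$, where $\beta=\gamma T=0.03\pi$. The first three moments of $p$ are $1/2$, $5/18$ and $1/6$, and $p$ is symmetric about $x=1/2$. Therefore

$$\int_0^1y\,dx=\int_0^1p(x)\,\frac{1-e^{-\beta x}}{\beta}\,dx=\frac12-\frac{5\beta}{36}+\frac{\beta^2}{36}-\cdots=0.48715,$$

and $y(1)=1-\beta\int_0^1y\,dx=0.95409$. The maximum of $y$ occurs where $p=\beta y$, at $x=0.9044$. There

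$$y=e^{\beta(1-x)}y(1)-\int_x^1e^{\beta(x'-x)}p(x')\,dx'=0.96272-0.00231=0.96041 .$$

Thus $f_{\rm STA}=0.5072$ and $G_0T=\frac{35}{16}\sqrt{50}/0.96041=16.11$.

Equation (A1) gives $f_\star=0.7774$, $0.8895$ and $0.9449$ for $G=G_0$, $2G_0$ and $4G_0$. For $\delta=1$ ns, Eq. (A2) subtracts $0.0167$. Dividing by $f_{\rm STA}$ gives Table I.

The seed amplitude quoted in Ref. [7] is about 3% below this normalization, and using it would raise our ratios at fixed $G$. That work also includes a soft penalty on the pulse area. Our pulses have area at most $\sqrt N(1+\beta)$, which is 5.1% above the area of the seed.

## Appendix B: Derivation of the upper bounds

### 1. Common inequalities

Define

$$B=\int_0^Tg^*b\,dt,\qquad Q=i(B^\dagger-B),\qquad W=\langle Q^2\rangle .$$

Then $Q=\int_0^TK\,dt$ with $K=i(gb^\dagger-g^*b)$. The dynamics is linear and all commutators of fields are numbers, so the linear-response formula is exact:

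$$\alpha(t)=i\int_0^t[K(t'),a_0(t)]\,dt' .$$

By causality [15], $a_{\rm in}(t)$ commutes with resonator operators at earlier times, and $a_{\rm out}(t)$ commutes with those at later times. It follows that $i[Q,a_{\rm out}(t)]=\sqrt\kappa\,\alpha(t)$, and so $i[Q,X]=2s$. An idler observable commutes with $Q$ and does not change this relation.

The uncertainty relation, the Cauchy–Schwarz inequality and Eq. (6) give, respectively,

$$WV\ge s^2,\qquad s^2\le\kappa\|\alpha\|^2,\qquad \|\alpha\|^2+\int_0^Tn_f\,dt\le NT .\tag{B1}$$

These steps also hold with an added quadratic Hamiltonian, if $a_0$ and $\alpha$ refer to the modified dynamics. We may assume $s\ne0$, so that $V,W>0$.

### 2. Proof of Theorem 2(a)

If $V\ge1$, then $r=0$, and $s^2\le\kappa TN$ proves the claim. Suppose $V=e^{-2r}<1$.

From $[b(t),b^\dagger(t')]=e^{-\gamma|t-t'|}$ and Eq. (3),

$$E\equiv[B,B^\dagger]=2\,\mathrm{Re}\!\int_0^Tg^*\alpha\,dt=\kappa\|\alpha\|^2+|\alpha(T)|^2\ge s^2 .\tag{B2}$$

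Let $m=\langle B^\dagger B\rangle$. The triangle inequality for the seminorm $\langle O^\dagger O\rangle^{1/2}$, followed by Cauchy–Schwarz, gives

$$m\le\Big(\int_0^T|g|\sqrt{n_f}\,dt\Big)^2\le G^2T\int_0^Tn_f\,dt .\tag{B3}$$

The conjugate quadrature $P=B+B^\dagger$ obeys $[P,Q]=2iE$ and $\langle P^2\rangle+W=4m+2E$. Therefore

$$\langle P^2\rangle\ge E^2/W\ge2VE-V^2W,$$

where the second step is $(E-VW)^2\ge0$. Using $W\ge s^2/V$, we obtain

$$4m\ge(1-V^2)W-2(1-V)E\ge\frac{(1-V)^2}{V}\,s^2-2(1-V)(E-s^2).$$

Since $(1-V)^2/V=4\sinh^2r$ and $E\ge s^2$,

$$m\ge s^2\sinh^2r-\tfrac12(E-s^2).\tag{B4}$$

Combining Eqs. (B1)–(B4) yields

$$\begin{aligned}\kappa TN&\ge\kappa\|\alpha\|^2+\epsilon m\\ &\ge s^2(1+\epsilon\sinh^2r)+\Big(1-\frac\epsilon2\Big)\big(\kappa\|\alpha\|^2-s^2\big)-\frac\epsilon2|\alpha(T)|^2 .\end{aligned}$$

The middle term is nonnegative for $\epsilon\le2$. Dropping it and inserting the resulting bound on $s^2$ into Eq. (4) gives Eq. (12). ∎

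### 3. Proof of Theorem 2(b) and (c)

The variances of two conjugate quadratures of $b(t)$ sum to $4n_f+2$. Hence $\langle K^2\rangle\le|g|^2(4n_f+2)$, and

$$W\le\Big(\int_0^T|g|\sqrt{4n_f+2}\,dt\Big)^2\le4G^2T\int_0^T\big(n_f+\tfrac12\big)dt .\tag{B5}$$

With Eq. (B1) this gives

$$N+\frac12\ge s^2\Big(\frac1{\kappa T}+\frac1{4VG^2T^2}\Big).$$

Multiply by $(V+\ell)/s^2$ and apply Cauchy–Schwarz:

$$\frac{8(N+\frac12)}{\mathrm{SNR}^2}\ge(\ell+V)\Big(\frac1{\kappa T}+\frac1{4VG^2T^2}\Big)\ge\Big(\sqrt{\frac{\ell}{\kappa T}}+\frac1{2GT}\Big)^2 .$$

Only Eqs. (B1) and (B5) were used, and both hold with a quadratic Hamiltonian. This proves (b).

For (c), Eq. (3) and $g\ge0$ give

$$\int_0^T|g|\,dt=\alpha(T)+\gamma\int_0^T\alpha\,dt\le\sqrt N(1+\gamma T).$$

The first inequality of Eq. (B5), with $n_f\le N$, then gives $W\le N(4N+2)(1+\gamma T)^2$. Finally, $\mathrm{SNR}^2\le8s^2/V\le8W$. ∎

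## Appendix C: Performance of the saturate-and-spin protocol

### 1. Squeezing a single temporal mode

Extend $w$ by zero outside $[0,T]$. For $t\le T$ define

$$h(t)=\sqrt\kappa\int_t^Te^{-\gamma(t'-t)}w(t')\,dt' .\tag{C1}$$

Equivalently, $\gamma h-\dot h=\sqrt\kappa\,w$ and $h(T)=0$.

Let $A_0$ be the operator $A$ at $g=0$. Substituting $a_0(t)=-\sqrt\kappa\int_{-\infty}^te^{-\gamma(t-t')}a_{\rm in}(t')\,dt'$ gives

$$A_0=\int_{-\infty}^Tu^*a_{\rm in}\,dt,\qquad u=w-\sqrt\kappa\,h .\tag{C2}$$

This input mode is normalized, because $[A_0,A_0^\dagger]=\|w\|^2=1$.

The commutator $[a_0(t),a_{\rm out}^\dagger(t')]$ equals $\sqrt\kappa\,e^{-\gamma(t'-t)}$ for $t'>t$ and vanishes for $t'<t$. Thus $[a_0(t),A_0^\dagger]=h(t)$. It follows that $a_0(t)-h(t)A_0$ is a combination of annihilation operators of modes orthogonal to $u$.

With mode $u$ squeezed and all others in vacuum, we have exactly

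$$V=e^{-2r},\qquad \langle a^\dagger a\rangle_\sigma=|\alpha(t)|^2+|h(t)|^2\sinh^2r .\tag{C3}$$

For $t>T$ the same formula holds with $h=0$.

### 2. Proof of Theorem 3(a)

Let $J=\int_0^T\alpha^*g\,dt$. Since $\alpha(0)=\alpha(T)=0$, Eq. (3) gives $J+J^*=\kappa\|\alpha\|^2$. Hence $\|\kappa\alpha-g\|=\|g\|=G\sqrt T$, and the filter in Eq. (14) is normalized.

Because $\kappa\alpha-g=\gamma\alpha-\dot\alpha$, the solution of Eq. (C1) is

$$h=\sqrt\kappa\,e^{i\varphi}\alpha/\|g\| .$$

It vanishes for $t\le0$, and Eq. (C2) gives the mode $u$ of Eq. (14). Equation (C3) becomes

$$\langle a^\dagger a\rangle_\sigma=|\alpha(t)|^2(1+\epsilon\sinh^2r)\le N .$$

The protocol is therefore admissible, and the photon number is zero at both ends.

The signal is

$$s=\frac{\sqrt\kappa}{\|g\|}\,\mathrm{Re}\big[e^{-i\varphi}(\kappa\|\alpha\|^2-J^*)\big]=\frac{\sqrt\kappa\,|J|}{G\sqrt T}.$$

The rotation lasts for a time $T-\tau$, so $\mathrm{Re}\,J=\gamma\|\alpha\|^2\ge\gamma R^2(T-\tau)$. On the radial ramps $\alpha^*g$ is real, so $\mathrm{Im}\,J=\Delta R^2(T-\tau)$. By Eq. (7), $|J|\ge GR(T-\tau)$, and hence

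$$s^2\ge\kappa TR^2(1-\tau/T)^2 .$$

Equation (4) now gives Eq. (15). ∎

### 3. Proof of Theorem 3(b)

Here $s^2=\kappa\|\alpha\|^2$, which gives the SNR. By Eq. (C3), it remains to show $|h|^2\le\mu$. Cauchy–Schwarz in Eq. (C1) gives $|h|^2\le1-e^{-\kappa T}$.

For the other bound, write

$$h=\frac{\sqrt\kappa\,R^2}{G\|\alpha\|}\,I,\qquad I(t)=\frac G{R^2}\int_t^Te^{-\gamma(t'-t)}\alpha(t')\,dt' .$$

Define $\psi$ by $\gamma+i\Delta=(G/R)e^{i\psi}$, so that $\cos\psi=q$. During the rotation,

$$I(t)=e^{i\psi}\,\frac{\alpha(t)}R\,[1-z(t)],\qquad z(t)=e^{-(\gamma-i\Delta)(T-t)},$$

and therefore $|I|\le2$.

On the ramp, put $\lambda=e^{-\gamma(t_\uparrow-t)}\in[1-q,1]$. Splitting the integral at $t_\uparrow$ gives

$$I(t)=c+\lambda e^{i\psi}[1-z(t_\uparrow)],\qquad 0\le c\le\frac{1-\lambda}{q}\le1 .$$

Moreover,

$$|c+\lambda e^{i\psi}|^2=c^2+2c\lambda q+\lambda^2\le1+2\lambda-\lambda^2\le2,$$

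so $|I|\le1+\sqrt2<\sqrt6$. For $t<0$ we have $I(t)=e^{\gamma t}I(0)$. Thus $|I|^2<6$ at all times. ∎

### 4. Proof of the Corollary

The upper bound in Eq. (17) is Theorem 2(b). For the lower bound with $\ell>0$, choose $e^{2r}=2/\sqrt{\ell\epsilon}\ge1$. Since $\sinh^2r\le e^{2r}/4$,

$$(1+\epsilon\sinh^2r)(e^{-2r}+\ell)\le\big(\sqrt\ell+\tfrac12\sqrt\epsilon\big)^2 ,$$

which means $F(r)\ge S(N)$. Equation (15) and $\tau(R)\le\tau(\sqrt N)$ give the claim.

For $\ell=0$,

$$(1+\epsilon\sinh^2r)\,e^{-2r}=\frac\epsilon4+\Big(1-\frac\epsilon2\Big)e^{-2r}+\frac\epsilon4e^{-4r}.\tag{C4}$$

As $r\to\infty$, we get $F(r)\to4\sqrt{2N}\,GT=S(N)$, while $R\to0$ and $\tau(R)\to0$. The protocols of Theorem 3(a) therefore approach this value at any fixed $T$.

If $\epsilon\le2$, the right side of Eq. (C4) exceeds $\epsilon/4$ for every $r$. By Theorem 2(a), no protocol with $\alpha(T)=0$ exceeds $4\sqrt{2N}\,GT$. This proves Eq. (18). ∎

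## References

[1] A. Blais, A. L. Grimsmo, S. M. Girvin, and A. Wallraff, Rev. Mod. Phys. **93**, 025005 (2021).

[2] N. Didier, J. Bourassa, and A. Blais, Phys. Rev. Lett. **115**, 203601 (2015).

[3] S. Touzard *et al.*, Phys. Rev. Lett. **122**, 080502 (2019); J. Ikonen *et al.*, Phys. Rev. Lett. **122**, 080503 (2019).

[4] A. Eddins *et al.*, Phys. Rev. Lett. **120**, 040505 (2018).

[5] F. A. Cárdenas-López and X. Chen, Phys. Rev. Applied **18**, 034010 (2022).

[6] M. Zhou, F. A. Cárdenas-López, D. Sugny, and X. Chen, arXiv:2412.20149.

[7] Y. Yu, Y. Qiu, X. Zhao, Y.-H. Chen, and Y. Xia, arXiv:2603.18060.

[8] D. T. McClure *et al.*, Phys. Rev. Applied **5**, 011001 (2016); T. Walter *et al.*, Phys. Rev. Applied **7**, 054020 (2017).

[9] A. A. Chapple, O. Benhayoune-Khadraoui, S. Richer, and A. Blais, arXiv:2501.09010; L. Goutte and V. Savona, arXiv:2607.14217.

[10] N. Didier, A. Kamal, W. D. Oliver, A. Blais, and A. A. Clerk, Phys. Rev. Lett. **115**, 093604 (2015).

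[11] W. Qin, A. Miranowicz, and F. Nori, Phys. Rev. Lett. **129**, 123602 (2022).

[12] V. B. Braginsky, M. L. Gorodetsky, F. Ya. Khalili, and K. S. Thorne, arXiv:gr-qc/9907057; M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. **106**, 090401 (2011).

[13] C. L. Latune, B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Phys. Rev. A **88**, 042112 (2013); H. Miao, N. D. Smith, and M. Evans, Phys. Rev. X **9**, 011053 (2019); M. Korobko, J. Südbeck, S. Steinlechner, and R. Schnabel, arXiv:2307.09130.

[14] B. Royer, A. L. Grimsmo, N. Didier, and A. Blais, Quantum **1**, 11 (2017).

[15] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
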